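# The non-negative monoid of a reductive group via $SL_2$

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** By the work of Whitney and Loewner, an invertible real matrix with non-negative minors is a product of positive diagonal matrices and of matrices $1+aE_{k,k\pm1}$ with $a>0$. Starting from this description, Lusztig [L94] attached monoids $U^\pm_{\ge0}\subset G_{\ge0}$ to any split semisimple group $G$.

In [L19, §2] he proved that these monoids have presentations in which no subtraction occurs. He also proved that the same presentations, read over other semifields $K$ such as the tropical integers, define monoids which are disjoint unions of cells $K^n$, with subtraction-free changes of charts and multiplication. We give a short proof of this theorem, valid for every semifield and uniform in the type of $G$. The precise statement is in 3.2.

**0.2.** The difficulty lies in the braid relation
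$$x_i(a_1)x_j(a_2)x_i(a_3)\cdots=x_j(a'_1)x_i(a'_2)x_j(a'_3)\cdots,$$
where the number of factors on each side is the order $e$ of $s_is_j$. One must show that the $a'_k$ are subtraction-free functions of the $a_k$.

The proofs known to us proceed by cases. In [L94, 2.5–2.7] and [L19, 2.3] the relation is computed for $e=2,3$, and the cases $e=4,6$ are obtained by descent from groups of type $A_3$ and $D_4$. Berenstein and Zelevinsky [BZ, Theorem 3.1] give explicit formulas in each type of rank two. Fock and Goncharov [FG] factor the corresponding transformations into cluster mutations, type by type. The later accounts [BH], [LX] rely on Lusztig's relation. Over $\mathbf R$, independence of the reduced expression is also proved in [GW] in a wider setting, but that statement alone does not give subtraction-free formulas.

**0.3.** We make no computation in rank two. Instead of multiplying elements we multiply the *sets* $X_i=x_i(K)$. Let
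$$A=X_iX_jX_i\cdots,\qquad A'=X_jX_iX_j\cdots\qquad(e\text{ factors}).$$
Two identities in $SL_2$ show that $A$ and $A'$ are unchanged when multiplied on either side by $X_i$ or by $X_j$. Hence
$$A=A'A=A'.$$
When $K$ is the semifield of subtraction-free rational functions, this is the braid relation. Working with sets also removes the need for the graphs of [L19, 2.8, 3.1].

Several ingredients come from earlier work, and we reprove them. The formula 2.4(b) is a form of Lusztig's comparison of charts on the positive flag manifold ([L97, 3.1, 3.2], [L19, 3.2]). There it appears after the braid relation is known; the new point here is that it implies the braid relation (2.5). The use of the Bruhat decomposition in 2.6 and 4.2 is from [L94, 2.7] and [L19, 5.1], and 3.3, 3.4 follow the plan of [L19, 2.9, 2.10]. The universal semifield in 1.2 is from [BFZ, Lemma 2.1.6]. The extension to arbitrary semifields is not claimed as new; see [L19, 1.1] and [BH].

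In §1 we explain how equalities of sets produce subtraction-free formulas. In §2 we prove the braid relation, and in §3 the theorem. In §4, which is not needed for the theorem, we recover by the same method the positive structures on flag manifolds of [L19, §3, §5]. Only textbook facts on reductive groups are assumed.

## Contents

1. Semifields.
2. The braid relation.
3. The monoids $\mathfrak U(K),\mathfrak G(K)$.
4. Flag manifolds.

## 1. Semifields

**1.1.** A *semifield* $K$ is a multiplicative abelian group with a commutative, associative addition over which the multiplication distributes. We have $K+K=K$, since $a=a/(1+1)+a/(1+1)$.

We call $K$ *embedded* if it is given as a subset of $\mathbf k-\{0\}$ for a field $\mathbf k$, with the induced operations. Then $\mathbf k$ has characteristic $0$. Examples are $\mathbf R_{>0}$ and $\mathbf R(t)_{>0}$. The latter consists of the fractions $t^mf/f'$ where $m\in\mathbf Z$ and $f,f'\in\mathbf R[t]$ have positive constant terms. Other semifields are $\{1\}$ and $\mathcal Z=(\mathbf Z,\min,+)$. The map $t^mf/f'\mapsto m$ is a surjective homomorphism $\alpha:\mathbf R(t)_{>0}\to\mathcal Z$.

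**1.2.** Let $Z=(Z_1,\dots,Z_n)$ be indeterminates, $n\ge0$. Let $\mathfrak P_n\subset\mathbf Q(Z)$ be the embedded semifield of all $f/f'$ with $f,f'\in\mathbf N[Z]-\{0\}$.

For any semifield $K$ and any $\mathbf a\in K^n$, evaluation at $\mathbf a$ is a homomorphism $\mathfrak P_n\to K$. It is well defined because $f/f'=g/g'$ means that $fg'=gf'$ in $\mathbf N[Z]$. Thus a tuple $\phi\in\mathfrak P_n^m$ defines a map $K^n\to K^m$ for every $K$, and substitution of tuples corresponds to composition of maps. Such maps are called *admissible*.

We use the terminology of [L19, 1.3]. A *positive $K$-structure* on a set is a finite nonempty family of bijections from $K^n$ to the set (the *charts*) whose transition maps are all admissible. A *non-negative $K$-structure* is a finite partition into *pieces*, each with a positive $K$-structure. Products of such sets carry the product charts. A map between such sets is *admissible* if it takes each piece into a piece and is admissible in charts.

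**1.3.** Let $K$ run over all semifields, or over all embedded ones. Suppose that for each $K$ we are given a set $F(K)$ and maps $f:K^n\to F(K)$, $g:K^m\to F(K)$. Assume the following property, and the same property with $f,g$ interchanged.

($*$) If $\phi\in\mathfrak P_n^m$ and $f(Z)=g(\phi)$ in $F(\mathfrak P_n)$, then $f(\mathbf a)=g(\phi(\mathbf a))$ for all $K$ and all $\mathbf a\in K^n$.

We show:

(a) *If for $K=\mathfrak P_n$ the image of $f$ is contained in that of $g$, then there is $\phi\in\mathfrak P_n^m$ with $f=g\phi$ for all $K$.*

(b) *Assume that $m=n$ and that, for $K=\mathfrak P_n$, the maps $f,g$ have the same image and $g$ is injective. Then for all $K$ the map $\phi:K^n\to K^n$ in (a) is a bijection with admissible inverse.*

For (a), choose $\phi$ with $f(Z)=g(\phi)$ and apply ($*$).

In (b) we have also $g=f\psi$ with $\psi\in\mathfrak P_n^n$. Hence $g(Z)=g(\phi(\psi))$, so that $\phi(\psi)=Z$. The $n$ entries of $\psi$ therefore generate the field $\mathbf Q(Z)$ and are algebraically independent. Thus substitution of $\psi$ is injective on $\mathfrak P_n$. It takes both $\psi(\phi)$ and $Z$ to $\psi$, so $\psi(\phi)=Z$. This proves (b).

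## 2. The braid relation

**2.1.** Let $G$ be a split, simply connected, semisimple group over $\mathbf Q$ with a pinning $(T,B^\pm,x_i,y_i;\ i\in I)$. Let $U^\pm$ be the unipotent radical of $B^\pm$. As in [L19], $I$ is the set of simple coroots $b\mapsto i(b)$, and $i^*$ is the simple root corresponding to $i$. For each $i$ there is a homomorphism $SL_2\to G$ taking
$$\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\a&1\end{pmatrix},\quad\begin{pmatrix}b&0\\0&b^{-1}\end{pmatrix},\quad\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
to $x_i(a),\ y_i(a),\ i(b),\ \dot s_i$. When a field $\mathbf k\supset\mathbf Q$ is fixed, we identify these groups with their groups of $\mathbf k$-points.

Let $W$ be the Weyl group, with simple reflections $s_i$ and length function $w\mapsto|w|$. Let $\mathcal O_w$ be the set of reduced words of $w$. The element $\dot w=\dot s_{i_1}\cdots\dot s_{i_m}$ does not depend on $(i_1,\dots,i_m)\in\mathcal O_w$. We use the following standard facts (see [Sp, Ch. 8, 9] and [Bo, IV, §1]).

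(i) The product map $U^+\times T\times U^-\to G$ is injective, and so is the map $(b_i)_{i\in I}\mapsto\prod_i i(b_i)$.

(ii) If $|s_iw|>|w|$ then $y_i(a)\dot w\in\dot wU^-$. If $|s_iw|<|w|$ then $x_i(a)\dot w\in\dot wU^-$.

(iii) The sets $G_w=B^-\dot wB^-$ are disjoint, and $G_wG_{w'}=G_{ww'}$ if $|ww'|=|w|+|w'|$.

(iv) $G$ has an automorphism $\omega$ exchanging $x_i(a)$ with $y_i(a)$, and an antiautomorphism $\sigma$ fixing every $x_i(a)$.

(v) Any two words in $\mathcal O_w$ are connected by braid moves.

**2.2.** Consider the alphabet $I\sqcup(-I)\sqcup\underline I$, made of three copies of $I$. For an embedded semifield $K\subset\mathbf k$ and $a\in K$, write
$$i^a=x_i(a),\qquad(-i)^a=y_i(a),\qquad\underline i^{\,a}=i(a).$$
The following relations hold in $G$ for $i,j\in I$, $\epsilon=\pm1$ and $a,b,c\in K$.

(R1) $\underline i^{\,a}\underline i^{\,b}=\underline i^{\,ab}$, $\quad1=\underline i^{\,1}$, $\quad\underline i^{\,a}\underline j^{\,b}=\underline j^{\,b}\underline i^{\,a}$.

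(R2) $\underline j^{\,a}(\epsilon i)^b=(\epsilon i)^{b'}\underline j^{\,a}$, where $b'=a^{\epsilon\langle j,i^*\rangle}b$.

(R3) $i^a(-j)^b=(-j)^bi^a$ if $i\ne j$.

(R4) $i^a\,\underline i^{\,b}\,(-i)^c=(-i)^{c/d}\,\underline i^{\,d/b}\,i^{a/d}$, where $d=ac+b^2$.

(R5) $(\epsilon i)^a(\epsilon i)^b=(\epsilon i)^{a+b}$.

In (R4) both sides are the image of the matrix $b^{-1}\left(\begin{smallmatrix}d&a\\c&1\end{smallmatrix}\right)$. The other relations are the usual properties of a pinning.

**2.3.** In this subsection $K$ is any semifield, and we work in any monoid with elements $h^a$ ($h$ a letter, $a\in K$) satisfying (R1)–(R5). For a word $\mathbf h=(h_1,\dots,h_n)$ and $\mathbf a\in K^n$ put
$$\mathbf h^{\mathbf a}=h_1^{a_1}\cdots h_n^{a_n},\qquad\mathbf h^K=\{\mathbf h^{\mathbf a};\ \mathbf a\in K^n\}.$$
Put $X_i=i^K$, $Y_i=(-i)^K$ and $H=\prod_{i\in I}\underline i^{\,K}$. By (R1), $H$ is an abelian group. For a word $\mathbf i=(i_1,\dots,i_m)$ in $I$ put $X_{\mathbf i}=X_{i_1}\cdots X_{i_m}$ and $Y_{\mathbf i}=Y_{i_1}\cdots Y_{i_m}$. We show:

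(a) *Each set $\underline j^{\,K}$, and hence $H$, commutes with the sets $X_i$ and $Y_i$. Moreover, for all $i,j\in I$,*
$$X_iX_i=X_i,\qquad Y_iY_i=Y_i,\qquad HX_iY_j=HY_jX_i.$$

The first sentence follows from (R2). The first two equalities follow from (R5) and $K+K=K$. For $i\ne j$ the third follows from (R3).

The map $(a,b,c)\mapsto(a/d,b/d,c/d)$ with $d=ac+b^2$ is an involution of $K^3$, since it changes $d$ into $1/d$. Hence (R4) gives the equality of sets $X_i\,\underline i^{\,K}Y_i=Y_i\,\underline i^{\,K}X_i$. Multiplying by $H$ we obtain the case $i=j$. This proves (a).

By repeated use of (a) we obtain:

(b) *Let $\mathbf h$ be a word whose letters in $I$ form the word $\mathbf i$ and whose letters in $-I$ form the word $-\mathbf i'$. Then $H\mathbf h^K=X_{\mathbf i}HY_{\mathbf i'}$. This set equals $\mathbf h^K$ if every letter of $\underline I$ occurs in $\mathbf h$.*

**2.4.** For the rest of §2, $K\subset\mathbf k$ is embedded and products are taken in $G$. For $a\in\mathbf k-\{0\}$, multiplication of $2\times2$ matrices gives

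(a) $x_i(a)=i(a)\,y_i(a)\,\dot s_i\,y_i(a^{-1})$.

Let $\bar{\mathbf i}$ denote the word $\mathbf i$ read backwards. We show:

(b) *If $\mathbf i\in\mathcal O_w$ then $HX_{\mathbf i}U^-=HY_{\bar{\mathbf i}}\,\dot wU^-$.*

We use induction on $|w|$, the case $w=1$ being trivial. Write $\mathbf i=(i,\mathbf j)$ with $\mathbf j\in\mathcal O_v$ and $w=s_iv$. By (a) and 2.1(ii) we have $x_i(a)\dot vU^-=i(a)y_i(a)\dot wU^-$. Hence $HX_i\dot vU^-=HY_i\dot wU^-$. Using the induction hypothesis and 2.3(a) we get
$$HX_iX_{\mathbf j}U^-=X_iHY_{\bar{\mathbf j}}\,\dot vU^-=Y_{\bar{\mathbf j}}HX_i\,\dot vU^-=Y_{\bar{\mathbf j}}HY_i\,\dot wU^-=HY_{\bar{\mathbf i}}\,\dot wU^-.$$
This proves (b).

**2.5.** We show:

(a) *Let $\mathbf i\in\mathcal O_w$ and $k\in I$. If $|s_kw|<|w|$ then $X_kX_{\mathbf i}=X_{\mathbf i}$. If $|ws_k|<|w|$ then $X_{\mathbf i}X_k=X_{\mathbf i}$.*

Assume that $|s_kw|<|w|$. By 2.1(ii) we have $X_k\dot wU^-=\dot wU^-$. Hence, by 2.4(b) and 2.3(a),
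$$X_kX_{\mathbf i}HU^-=X_kHY_{\bar{\mathbf i}}\,\dot wU^-=HY_{\bar{\mathbf i}}X_k\,\dot wU^-=HY_{\bar{\mathbf i}}\,\dot wU^-=X_{\mathbf i}HU^-.$$
Taking components in $U^+$ (see 2.1(i)) gives $X_kX_{\mathbf i}=X_{\mathbf i}$. The second assertion follows by applying $\sigma$ to the first assertion for $\bar{\mathbf i}\in\mathcal O_{w^{-1}}$. This proves (a).

Now let $i\ne j$ and let $e$ be the order of $s_is_j$. Let $[ij]$ be the word $(i,j,i,\dots)$ of length $e$. We show:

(b) $X_{[ij]}=X_{[ji]}$.

Both $[ij]$ and $[ji]$ are reduced words of the longest element of $\langle s_i,s_j\rangle$. This element is shortened by $s_i$ and by $s_j$, on either side. Therefore (a) gives
$$X_{[ij]}=X_{[ji]}X_{[ij]}=X_{[ji]}.$$

**2.6.** We show:

(a) *For $\mathbf i=(i_1,\dots,i_m)\in\mathcal O_w$, the map $\mathbf a\mapsto\mathbf i^{\mathbf a}$ is injective on $K^m$ and takes values in $G_w$.*

By 2.4(a), $x_i(a)\in G_{s_i}$ for $a\ne0$. So by 2.1(iii), $x_{i_1}(a_1)\cdots x_{i_m}(a_m)\in G_w$ whenever all $a_k$ are nonzero. If $\mathbf i^{\mathbf a}=\mathbf i^{\mathbf b}$ and $m>0$, then
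$$x_{i_1}(a_1-b_1)x_{i_2}(a_2)\cdots x_{i_m}(a_m)=x_{i_2}(b_2)\cdots x_{i_m}(b_m)\in G_{s_{i_1}w}.$$
If $a_1\ne b_1$, the left side lies in $G_w$, which is impossible. Thus $a_1=b_1$, and (a) follows by induction on $m$.

**2.7.** Let $\mathcal A_n\subset\mathbf Q(Z)$ be the ring obtained from $\mathbf Q[Z]$ by inverting $\mathbf N[Z]-\{0\}$. The elements of $\mathfrak P_n$ are units of $\mathcal A_n$. For $\mathbf a\in K^n$, evaluation at $\mathbf a$ is a ring homomorphism $\mathcal A_n\to\mathbf k$. It induces a homomorphism from the subgroup $G(\mathcal A_n)$ of $G(\mathbf Q(Z))$ to $G(\mathbf k)$. We show:

(a) *For $i\ne j$ there is a unique $R(i,j)\in\mathfrak P_e^e$ such that for every embedded $K$, every $\mathbf a\in K^e$ and $\epsilon=\pm1$ we have*

(R6) $(\epsilon i)^{a_1}(\epsilon j)^{a_2}(\epsilon i)^{a_3}\cdots=(\epsilon j)^{a'_1}(\epsilon i)^{a'_2}(\epsilon j)^{a'_3}\cdots$ *($e$ factors on each side), where* $\mathbf a'=R(i,j)(\mathbf a)$.

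By 2.5(b) for the semifield $\mathfrak P_e$, we have $[ij]^Z=[ji]^R$ for some $R\in\mathfrak P_e^e$. By 2.6(a), $R$ is unique. This is an equality in $G(\mathcal A_e)$. Evaluating it at $\mathbf a$ gives (R6) for $\epsilon=1$, and applying $\omega$ gives (R6) for $\epsilon=-1$. This proves (a).

By 2.6(a), $R(i,j)$ is the map so denoted in [L19, 2.4], which is defined by the same identity.

## 3. The monoids $\mathfrak U(K),\mathfrak G(K)$

**3.1.** Let $K$ be any semifield. The monoid $\mathfrak G(K)$ is defined by generators $h^a$ ($h\in I\sqcup(-I)\sqcup\underline I$, $a\in K$) and relations (R1)–(R6). The monoid $\mathfrak U(K)$ is defined by generators $i^a$ ($i\in I$, $a\in K$) and relations (R5), (R6) with $\epsilon=1$. These are the presentations of [L19, 2.9, 2.10].

If $K$ is embedded, let $U^+(K)$ and $U^-(K)$ be the submonoids of $G$ generated by the $x_i(a)$ and by the $y_i(a)$ respectively, with $a\in K$. Let $G(K)$ be generated by these and the $i(a)$, $a\in K$.

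For $w,w'\in W$, let $\mathcal O_{w,-w'}$ be the set of all shuffles of three words: a word $\mathbf i\in\mathcal O_w$, a word $-\mathbf i'$ with $\mathbf i'\in\mathcal O_{w'}$, and a word listing each letter of $\underline I$ once.

We treat both monoids together. Either $\mathfrak M=\mathfrak U$, words are in the alphabet $I$, and $\chi$ runs over $W$; or $\mathfrak M=\mathfrak G$ and $\chi$ runs over the pairs $(w,-w')$.

A homomorphism of semifields $K'\to K$ respects the relations, so it induces a homomorphism $\mathfrak M(K')\to\mathfrak M(K)$. Applying this to the evaluations $\mathfrak P_n\to K$, we see that any two of the maps $\mathbf a\mapsto\mathbf h^{\mathbf a}\in\mathfrak M(K)$ satisfy 1.3($*$).

**3.2. Theorem** (Lusztig [L19, 2.9–2.13]). *Let $K$ be a semifield.*

(a) *The set $\mathfrak M_\chi(K)=\mathbf h^K$ does not depend on $\mathbf h\in\mathcal O_\chi$, and $\mathfrak M(K)=\bigsqcup_\chi\mathfrak M_\chi(K)$.*

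(b) *The maps $\mathbf a\mapsto\mathbf h^{\mathbf a}$ with $\mathbf h\in\mathcal O_\chi$ are bijections onto $\mathfrak M_\chi(K)$ and form a positive $K$-structure. Multiplication is admissible for the resulting non-negative $K$-structure on $\mathfrak M(K)$.*

(c) *If $K$ is embedded, the assignments in 2.2 define isomorphisms $\mathfrak U(K)\cong U^+(K)$ and $\mathfrak G(K)\cong G(K)$. Also $i^a\mapsto y_i(a)$ defines an isomorphism $\mathfrak U(K)\cong U^-(K)$.*

(d) *Let $K'=\mathbf R(t)_{>0}$. The zones of $U^+(K')$ and of $G(K')$ form quotient monoids. These are isomorphic to $\mathfrak U(\mathcal Z)$ and $\mathfrak G(\mathcal Z)$, compatibly with pieces and charts.*

In (d), two elements lie in the same *zone* if they lie in the same piece and their coordinates in a chart have the same images under $\alpha$. The proof occupies 3.3–3.6.

**3.3.** We work in $\mathfrak M(K)$. The relations (R6) for $(i,j)$ and for $(j,i)$ give $X_{[ij]}=X_{[ji]}$. By 2.1(v), the set $X_w=X_{\mathbf i}$ does not depend on $\mathbf i\in\mathcal O_w$.

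If $|s_iw|>|w|$ then $X_iX_w=X_{s_iw}$. Otherwise $X_iX_w=X_iX_iX_{s_iw}=X_w$. Hence for any word $\mathbf i$ in $I$, reduced or not, $X_{\mathbf i}$ is one of the sets $X_w$. In $\mathfrak G(K)$ the same holds with $Y$ in place of $X$.

Together with 2.3(b), this shows that the sets
$$\mathfrak U_w(K)=X_w,\qquad\mathfrak G_{w,-w'}(K)=X_wHY_{w'}$$
are well defined and cover $\mathfrak U(K)$ and $\mathfrak G(K)$ respectively.

Fix one word $\mathbf n$ in each $\mathcal O_\chi$ and call these words *normal*. For $\mathfrak G$, choose $\mathbf n$ with its letters in $I$ first and its letters in $-I$ last. Let $N(K)$ be the set of pairs $(\mathbf n,\mathbf a)$ with $\mathbf n$ normal and $\mathbf a$ a tuple in $K$ of the same length. We have shown:

(a) *The map $\pi:N(K)\to\mathfrak M(K)$, $(\mathbf n,\mathbf a)\mapsto\mathbf n^{\mathbf a}$, is surjective.*

**3.4.** Assume that $K$ is embedded. By 2.2 and 2.7(a) there is a homomorphism $\beta:\mathfrak M(K)\to G$ with image $U^+(K)$ or $G(K)$.

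The map $\beta\pi$ is injective. For $\mathfrak U$ this follows from 2.6(a) and the disjointness of the $G_w$. For $\mathfrak G$, the element $\beta\pi(\mathbf n,\mathbf a)$ determines its factors in $U^+$, $T$ and $U^-$, by 2.1(i). The first factor determines $w$ and its own coordinates, as for $\mathfrak U$. After applying $\omega$, the third determines $w'$ and its own coordinates. The second determines its coordinates by 2.1(i).

Since $\pi$ is surjective, both $\pi$ and $\beta$ are injective. This proves 3.2(c); for $U^-(K)$ we compose with $\omega$.

**3.5.** We show:

(a) *$\pi$ is bijective for every semifield $K$.*

Let $\mathbf h$ be any word, of length $n$. By 3.3 and 3.4 there is a unique $(\mathbf n_{\mathbf h},\phi_{\mathbf h})\in N(\mathfrak P_n)$ whose image under $\pi$ is $\mathbf h^Z$. For $\mathbf a\in K^n$ put
$$\gamma(\mathbf h,\mathbf a)=(\mathbf n_{\mathbf h},\phi_{\mathbf h}(\mathbf a))\in N(K).$$
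We check that this depends only on the element $\mathbf h^{\mathbf a}$ of $\mathfrak M(K)$.

In each of (R1)–(R6), the exponents on the left are arbitrary and those on the right are given by fixed subtraction-free functions of them. Hence $\mathfrak M(K)$ is the set of pairs $(\mathbf h,\mathbf a)$ modulo the equivalence relation generated by
$$(\mathbf h,\mathbf a)\sim(\mathbf h',\rho(\mathbf a)),\qquad\mathbf a\in K^n.$$
Here $(\mathbf h,\mathbf h',\rho)$ runs over a list independent of $K$, and $\rho$ is a tuple in $\mathfrak P_n$.

For such a triple, the following holds in $\mathfrak M(\mathfrak P_n)$, the last equality by 1.3($*$):
$$\pi(\mathbf n_{\mathbf h},\phi_{\mathbf h})=\mathbf h^Z=\mathbf h'^{\,\rho}=\pi(\mathbf n_{\mathbf h'},\phi_{\mathbf h'}(\rho)).$$
By 3.4, $\mathbf n_{\mathbf h}=\mathbf n_{\mathbf h'}$ and $\phi_{\mathbf h}=\phi_{\mathbf h'}(\rho)$. Evaluating at $\mathbf a$ gives $\gamma(\mathbf h,\mathbf a)=\gamma(\mathbf h',\rho(\mathbf a))$.

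Thus $\gamma$ defines a map $\mathfrak M(K)\to N(K)$. If $\mathbf h$ is normal then $(\mathbf n_{\mathbf h},\phi_{\mathbf h})=(\mathbf h,Z)$, so $\gamma\pi$ is the identity. This proves (a), and with it 3.2(a).

**3.6.** Let $\mathbf h\in\mathcal O_\chi$ and let $\mathbf n$ be the normal word in $\mathcal O_\chi$. These words have the same length, and $\mathbf h^K=\mathbf n^K$ for all $K$. The map $\mathbf a\mapsto\mathbf n^{\mathbf a}$ is injective by 3.5(a). By 1.3(b) we have $\mathbf h^{\mathbf a}=\mathbf n^{\phi(\mathbf a)}$, where $\phi$ is an admissible bijection with admissible inverse. This proves the first sentence of 3.2(b).

In normal charts $\mathbf n_1,\mathbf n_2$, multiplication is the admissible map $\phi_{\mathbf h}$ of 3.5, where $\mathbf h$ is the concatenation $\mathbf n_1\mathbf n_2$. It takes values in the piece with normal word $\mathbf n_{\mathbf h}$, which does not depend on $K$. This proves 3.2(b).

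Finally, $\alpha$ induces a surjective homomorphism $\mathfrak M(K')\to\mathfrak M(\mathcal Z)$. It preserves the index of each piece, and in every chart it applies $\alpha$ to each coordinate. By 3.2(a),(b) for $\mathcal Z$, its fibres are exactly the zones. With 3.2(c) for $K'$, this proves 3.2(d). The theorem is proved.

## 4. Flag manifolds

**4.1.** Let $K$ be embedded. For $J\subset I$, let $w_J$ be the longest element of $W_J=\langle s_j;\ j\in J\rangle$, and let $P_J^-=\bigcup_{y\in W_J}G_y$ be the corresponding parabolic subgroup. Let $(Q,z)$ be either $(U^-,w_I)$ or $(P_J^-,w_Iw_J)$.

Choose a factorization $z=wv$ with $|z|=|w|+|v|$ and a word $\mathbf h\in\mathcal O_{w,-v^{-1}}$. If $Q=P_J^-$, delete from $\mathbf h$ the letters in $\underline I$. Put
$$f_{\mathbf h}(\mathbf a)=\mathbf h^{\mathbf a}\,\dot v\,Q\in G/Q.$$
Up to the order of the coordinates, these maps include the charts of [L19, 3.2, 3.4, 5.1]. In 4.2 we prove:

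(a) *The maps $f_{\mathbf h}$ are bijections onto $(G/Q)(K)_{>0}=X_{w_I}HQ/Q$ and form a positive $K$-structure. This set is stable under $G(K)$, and the action is admissible.*

**4.2.** We have $\mathbf h^K\dot vQ=H\mathbf h^K\dot vQ$. For $Q=U^-$ this holds by 2.3(b), and for $Q=P_J^-$ it holds since $T\subset Q$. By 2.3(b) and 2.4(b),
$$\mathbf h^K\dot vQ=X_wHY_{v^{-1}}\,\dot vQ=X_wX_vHQ=X_{w_I}HQ.$$
For $Q=P_J^-$ the last step uses $X_{w_J}\subset Q$. Thus all $f_{\mathbf h}$ have the stated image.

Next, $f_{\mathbf h}$ is injective when $v=1$. For $Q=U^-$ this follows from 3.2 and 2.1(i). For $Q=P_J^-$, suppose that $u=u'p$ with $u,u'\in X_z\subset G_z$ and $p\in G_y$, $y\in W_J$. Since $|zy|=|z|+|y|$, we have $u\in G_{zy}$, so $y=1$. Then $p\in U^+\cap B^-=\{1\}$, and 2.6(a) applies.

The image is stable under $G(K)$, because for any $w_1,w_2\in W$ we have
$$(X_{w_1}HY_{w_2})\,X_{w_I}HQ=X_{w_1}X_{w_I}HY_{w_2}Q=X_{w_I}HQ.$$

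Since $Q$ is a closed subgroup defined over $\mathbf Q$, an equality of cosets of elements of $G(\mathcal A_n)$ is preserved by the evaluations in 2.7. Hence 1.3($*$) holds for the maps $f_{\mathbf h}$ and for the maps $(\mathbf b,\mathbf a)\mapsto\mathbf n^{\mathbf b}f_{\mathbf h}(\mathbf a)$. By 1.3(b), all $f_{\mathbf h}$ are injective and their transition maps are admissible. By 1.3(a), the action is admissible. This proves 4.1(a).

The formulas for the action of the generators in a chart satisfy (R1)–(R6) over every $\mathfrak P_n$, hence over every semifield. They therefore define an action of $\mathfrak G(K)$ for any $K$. For $K=\mathcal Z$ and $Q=B^-$ this is the action on zones in [L19, 3.4(d)].
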